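\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\id}[1]{\mathfrak{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
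\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Third moments of Shimura preimages of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the third moment of the Fourier coefficients of the weight $3/2$ forms which ternary theta series attach to Hilbert newforms of square-free level. The cubes cancel by a power of the length of the sum, but they leave a main term, so that the signs of the coefficients are biased. We compute this term explicitly. It is non-zero exactly when the symmetric cube $L$-function of the newform does not vanish at its center.
\end{abstract}

\maketitle

\section*{Introduction}

Ternary theta series attach to a quaternionic eigenform $v$ a modular form $\theta(v)$ of weight $3/2$, in Shimura correspondence with the automorphic representation $\pi_v$ of $v$. This construction is due to Gross \cite{gross} over $\Q$, and was extended to totally real fields by Sirolli \cite{sirolli}. By formulas of Waldspurger's type \cite{gross, mao, st}, the squares of the Fourier coefficients of $\theta(v)$ give the central values of the quadratic twists of $L(s,\pi_v)$. These formulas say nothing about the signs of the coefficients. Bruinier and Kohnen \cite{bk} asked whether the signs are equidistributed; see \cite{lr} for results on sign changes.

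The even moments of the coefficients are moments of $L$-values. The second one is given by the Rankin--Selberg method, and the fourth one, over $\Q$ and at fundamental indices, by the work of Li \cite{li}. The odd moments depend on the signs, and we know of no asymptotic formula for any of them beyond the first. In this article we determine the third moment, over every totally real field. Over $\Q$, if $a(n)$ are the coefficients of $\theta(v)\neq0$ and $W$ is a smooth weight, the result reads
\[
 \sum_n a(n)^3\,W(n/X)=C\,\widehat W(3/2)\,X^{3/2}+O\big(X^{41/28+\eps}\big).
\]
The sum of the absolute values is at least of order $X^{7/4}$, and independent random signs would be expected to leave about $X^{5/4}$. The constant $C$ is an explicit non-zero multiple of $L(1/2,\pi_v)^3$ times the integral of $v^3$. It vanishes if and only if $L(1/2,\Sym^3\pi_v)$ does.

The closest earlier result concerns Eisenstein series. Diaconu, Goldfeld and Hoffstein \cite{dgh} found a secondary term of order $X^{3/4}$ in a weighted third moment of quadratic Dirichlet $L$-functions. Zhang \cite{zhang} studied it further, and Diaconu and Whitehead \cite{dw} established it for the unweighted moment. Our main term, after dividing $a(n)$ by $n^{1/4}$, is its counterpart for cusp forms. Those works rely on a multiple Dirichlet series obtained by expanding each coefficient as an $L$-function, which is not available here.

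We use instead a metaplectic version of Garrett's pullback and triple product integrals \cite{garrett-pb, garrett}. The use of a Siegel--Weil formula to reach a trilinear period follows Gross and Kudla \cite{gk} and Harris and Kudla \cite{hk}. Removing unwanted terms by a sieve and a convexity bound is also the strategy of \cite{dw}. Garrett's integral was applied to triples of quadratic spaces of even dimension by Getz and Liu \cite{gl}.

\medskip

In the first section we recall the theta map, together with the known results about it that we need. In the second section we introduce a Klingen Eisenstein series on the metaplectic cover of $\Sp_4$, and we estimate its intertwining operator at prime level.

In the third section we integrate this series against two theta lifts. After a sieve, this continues the Dirichlet series of triple products of coefficients. In the fourth section we evaluate a sum over triples of orders, which gives the local factors of the main term.

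In the fifth section we identify the residue of the Eisenstein series with a theta series, and we prove our main result, Theorem~\ref{thm:main}. It allows three different eigenforms. In the final section we apply it to the form over $\Q(\sqrt5)$ computed in \cite{sirolli}.

\medskip

Our sums are smooth, and they run over all indices, not only the fundamental ones. They count each sign with the weight $|a(n)|^3$, so they do not settle the unweighted question of Bruinier and Kohnen.

\section{Ternary theta series}\label{sec:1}

Let $F$ be a totally real field of degree $d$, with ring of integers $\OO$, adele ring $\A$, different $\id d$, discriminant $d_F$ and class number $h_F$. Let $\zeta$ be its zeta function, and let $\rho_F$ be the residue of $\zeta$ at $1$. Given a prime $\pp$, we write $q=N(\pp)$ and we let $\varpi$ be a uniformizer. Euler products never include archimedean factors, and a superscript indicates primes whose factors are omitted.

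Let $B$ be a totally definite quaternion algebra over $F$, and let $R\subset B$ be an Eichler order of square-free discriminant $\id c$. For a left ideal class $[I]$ of $R$, with right order $R_r(I)$, let $w_I=[R_r(I)^\times:\OO^\times]$. The mass of $R$ is $m_R=\sum_{[I]}w_I^{-1}$. We give $V=B/F$ the totally positive quadratic form $Q(x)=4N(x)-\Tr(x)^2$, and we consider the lattices $L_I=R_r(I)/\OO$ and $L=R/\OO$.

Let $\DD$ be the set of pairs $(\xi,\id a)$, with $\xi\in F$ totally positive and $\id a$ a fractional ideal such that $\xi\id a^2\subseteq\OO$, modulo the relation $(\xi,\id a)\sim(\xi b^2,b^{-1}\id a)$ for $b\in F^\times$. Given $v=\sum v_I[I]$ with real coefficients, let
\[
 a(\xi,\id a,v)=\sum_{[I]}v_I\,\#\{x\in\id a^{-1}L_I:Q(x)=\xi\}.
\]
This is a function on $\DD$. Up to the factor $N(\id a)$, its values are the Fourier coefficients of the form $\theta(v)$ of \cite[Section 4]{sirolli}. For $F=\Q$ the set $\DD$ is the set of positive integers.

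Let $H=B^\times/F^\times=\operatorname{SO}(V)$, and let $K$ be the image of $\widehat R^\times$ in $H(\A)$. We give $[H]=H(F)\backslash H(\A)$ volume $1$, so that $H(F_\infty)K$ has volume $h_F/m_R$. To $v$ corresponds the function $\varphi$ on $[H]/H(F_\infty)K$ with values $w_Iv_I$, provided that $v$ is fixed by the class group of $F$. We call $v$ a \emph{newform} if $\varphi$ generates an irreducible representation $\pi_v$ which corresponds to a Hilbert cuspidal newform of level $\id c$. We denote its Hecke eigenvalues by $\lambda_\pp(v)$, and we center $L(s,\pi_v)$ at $1/2$. By \cite{blasius} the representation $\pi_v$ is tempered, so $|\lambda_\pp(v)|\le2\sqrt q$.

From here on we fix newforms $v_1,v_2,v_3$, not necessarily distinct, with $\theta(v_i)\neq0$. We write $\varphi_i,\pi_i$ for the corresponding objects, and we let
\[
 \ip{v_1,v_2,v_3}=\sum_{[I]}w_I^2\,v_{1,I}v_{2,I}v_{3,I}=m_R\int_{[H]}\varphi_1\varphi_2\varphi_3\,dh.
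\]
The normalizer of $R_\pp$ preserves $L_\pp$, so the assumption $\theta(v_i)\ne0$ forces it to fix $\varphi_i$. Hence for $\pp\mid\id c$ we have that $\lambda_\pp(v_i)=1$ if $B$ ramifies at $\pp$, and $\lambda_\pp(v_i)=-1$ otherwise. The letter $S$ always denotes a finite set of primes containing those which divide $2\id{cd}$.

\medskip

Let $\psi$ be the character of $F\backslash\A$ with $\psi_\infty(x)=e^{2\pi i\Tr x}$. We use self-dual measures on $F$, and on $V$ with respect to $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $G_n$ be the group of operators on Schwartz functions on $V^n$, local or adelic, generated by the Weil representation and the eighth roots of unity. It is a finite central cover of $\Sp_{2n}$. It contains the partial Fourier transforms and the operators
\[
 n(b)\Phi(X)=\psi\big(\Tr(b\,Q(X))\big)\Phi(X),\qquad m(a)\Phi(X)=|\det a|^{3/2}\Phi(Xa),
\]
where $Q(X)=\big(\frac12(x_i,x_j)\big)$. With rational $a$ and $b$, these operators generate the lift of $\Sp_{2n}(F)$. We give $[\SL_2]=\SL_2(F)\backslash\SL_2(\A)$ the Tamagawa measure.

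For a Schwartz function $\eta$ on $V(\A)$, let
\[
 \theta(g,h;\eta)=\sum_{x\in V}(g\eta)(h^{-1}x),\qquad \theta(\eta,\varphi)(g)=\int_{[H]}\theta(g,h;\eta)\varphi(h)\,dh.
\]
Let $\eta_0$ be the product of $e^{-2\pi\Tr Q}$ and the characteristic function of $\widehat L$. Let $\vartheta_i=\theta(\eta_0,\varphi_i)$, and let $\sigma_i$ be the theta lift of $\pi_i$ to $G_1$. For $\pp\notin S$ we lift $\Sp_{2n}(\OO_\pp)$ to $G_n$ by requiring that it fix the characteristic function of $L_\pp^n$.

Suppose that $\vartheta\in\sigma_i$ has the same archimedean component as $\vartheta_i$. Let $\vartheta^\xi(g)=\int_{F\backslash\A}\vartheta(n(b)g)\psi(-\xi b)\,db$. Given an idele $t$ with ideal $\id a$, we define $c(\xi,t,\vartheta)$ by
\[
 \vartheta^\xi(m(t))=|t|^{3/2}\,e^{-2\pi\Tr(\xi t_\infty^2)}\,N(\xi\id a^2)^{1/4}\,c(\xi,t,\vartheta).
\]
In particular, $N(\xi\id a^2)^{1/4}c(\xi,t,\vartheta_i)=a(\xi,\id a,v_i)/m_R$.

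We use the following known results. For the first one see \cite{waldspurger, gs}. The second one is the Rallis inner product formula, for which see \cite{qiu, gqt}. The third one is the bound given by Waldspurger's formula for tempered $\pi_i$; see \cite{mao, qiu}.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item The representation $\sigma_i$ is cuspidal, irreducible and tempered, and $\eta\mapsto\theta(\eta,\varphi_i)$ is a tensor product of local maps. For $\pp\notin S$, the component $\sigma_{i,\pp}$ is the principal series induced from $m(t)\mapsto\mu(t)$, where $\mu$ is unramified and $\mu(\varpi)^{\pm1}$ are the Satake parameters of $\pi_i$.
\item If $\eta$ and $\eta_0$ differ only at $S$, then
\[
 \int_{[\SL_2]}\theta(g,h;\eta)\overline{\vartheta_i(g)}\,dg=\frac{h_F}{m_R}\,\frac{L^S(1/2,\pi_i)}{\zeta^S(2)}\sum_{h'\in H_S/K_S}\ip{\eta,h'\eta_0}\varphi_i(hh'),
\]
where the terms are grouped in double cosets.
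\item For fixed $\vartheta$, the coefficient $c(\xi,t,\vartheta)$ vanishes unless $\xi\id a^2$ lies in a fixed fractional ideal, and
\[
 c(\xi,t,\vartheta)\ll N(\xi\id a^2)^\eps\,|L(1/2,\pi_i\otimes\chi_{-\xi})|^{1/2},
\]
where $\chi_{-\xi}$ is the character of $F(\sqrt{-\xi})/F$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:conv}
The sum of $N(\xi\id a^2)^{-1-\eps}\prod_i|L(1/2,\pi_i\otimes\chi_{-\xi})|^{1/2}$, over the classes of pairs $(\xi,\id a)$ with $\xi\id a^2$ in a fixed fractional ideal, converges.
\end{lemma}

\begin{proof}
The quadratic large sieve of \cite{large} bounds the mean square, over quadratic characters of conductor of norm at most $X$, of a sum over square-free ideals of norm at most $Y$, by $(XY)^\eps(X+Y)$ times the squared norm of its coefficients. With the approximate functional equation, it gives that the sum of $|L(1/2,\pi_i\otimes\chi)|^2$ over these characters is $O(X^{1+\eps})$. Each ideal $\xi\id a^2$ is the conductor of $\chi_{-\xi}$ times the square of an ideal with bounded denominator. The result follows by H\"older's inequality.
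\end{proof}

Let $\pp\notin S$, and let $w\in G_1$ be the Fourier transform. For $|y|=q^k>1$ we have that
\begin{equation}\label{eqn:iwasawa}
 w\,n(y)=\epsilon(y)\,n(-y^{-1})\,m(\pm y^{-1})\,k',\qquad \epsilon(y)=|y|^{3/2}\int_{L_\pp}\psi(yQ(x))\,dx,
\end{equation}
with $k'\in\SL_2(\OO_\pp)$ congruent to $1$ modulo $\pp$. The scalar $\epsilon(y)$ is found by applying both sides to $\eta_{0,\pp}$ and evaluating at $0$. This Gauss sum equals $1$ for even $k$. For odd $k$ it is a root of unity times the quadratic residue symbol of $\varpi^ky$.

In the induced model, write the spherical vector of $\sigma_{i,\pp}$ as $u_0+u_1$. Here $u_0$, restricted to $\SL_2(\OO_\pp)$, is the characteristic function of the upper triangular Iwahori subgroup.

\begin{lemma}\label{lemma:whit}
Let $\vartheta\in\sigma_i$ be spherical at $\pp\notin S$, and let $\vartheta=\vartheta^{(0)}+\vartheta^{(1)}$ be the corresponding decomposition. Suppose that $\ord_\pp(\xi t^2)\in\{0,1\}$. Then for $l=0,1$, the coefficient $c(\xi,t\varpi^j,\vartheta^{(l)})$ vanishes if $j<0$, and is $O\big((j+1)|c(\xi,t,\vartheta)|\big)$ if $j\ge0$. Furthermore,
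\[
 c(\xi,t,\vartheta^{(0)})\ll q^{-1/2}|c(\xi,t,\vartheta)|.
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $J_\beta(u)=\int u(wn(y))\psi(-\beta y)\,dy$. By the uniqueness of Whittaker functionals, the coefficient, as a function of $t_\pp$ and of the local vector $u$, is proportional to $\mu(t_\pp)^{-1}J_{\xi t_\pp^2}(u)$. Let $e=\ord_\pp\beta$. If $e<0$, then $J_\beta$ kills $u_0$ and $u_1$. If $e\geq 0$, then $J_\beta(u_1)=1$. By \eqref{eqn:iwasawa}, $J_\beta(u_0)$ is a sum over the sets $|y|=q^k$ with $1\le k\le e+1$, each contributing at most $1$ in absolute value. For $e=0$ it has absolute value $q^{-1/2}$, and for $e=1$ it has absolute value $q^{-1}$. In both cases $|J_\beta(u_0+u_1)|\ge1-3^{-1/2}$, and the assertions follow.
\end{proof}

\section{Eisenstein series of half-integral weight}\label{sec:2}

We write the elements of $V^2$ as $(x,y)$. Let $P\subset\Sp_4$ be the Klingen parabolic, which is the stabilizer of a line. Its Levi subgroup in $G_2$ consists of the pairs $(t,g')\in\operatorname{GL}_1\times G_1$, where $t$ acts as $m(t)$ on the variable $x$, and $g'$ acts on the variable $y$. Its unipotent radical $N_P$ consists of the operators
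\[
 \Phi(x,y)\longmapsto\psi\big(cQ(x)+b(x,y)\big)\,\Phi(x,y+ax).
\]
From now on $w$ denotes the Fourier transform in $x$.

Let $I(s)$ be the space of functions $f:G_2(\A)\to\sigma_3$, finite under the maximal compact subgroup, such that
\[
 f(n\,(t,g')\,g)=|t|^{s+2}\,g'f(g)\qquad(n\in N_P(\A)).
\]
We let $s$ vary keeping fixed the restriction of $f$ to the maximal compact subgroup. Let
\[
 E(s,f)(g)=\sum_{\gamma\in P(F)\backslash\Sp_4(F)}f(\gamma g)(1),\qquad \MM(s)f(g)=\int_{N_P(\A)}f(wng)\,dn.
\]
We use the same notation for local sections and operators. Since $\sigma_3$ is tempered, the local operators converge for $\Re s>0$.

Every Schwartz function $\Phi$ on $V(\A)^2$ gives a section
\[
 f_\Phi(g)=\theta\big((g\Phi)(0,\cdot),\varphi_3\big)\quad\in I(-1/2).
\]
At a real place, and at $\pp\notin S$, we denote by $f^\circ$ the local section attached in this way to $\eta_0\otimes\eta_0$.

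Let $\pp\notin S$. By induction in stages, the sections fixed by the principal congruence subgroup of level $\pp$ are the functions on flags in $(\OO/\pp)^4$. Here a flag is a line inside a Lagrangian plane, and $f^\circ$ is the function $1$. Let $T_1$ be the operator which sums over the $q$ other flags with the same plane, and let $T_2$ be the operator which sums over the $q$ other flags with the same line. Writing $\mu$ for a Satake parameter of $\pi_3$, let
\[
 \BB_j(X)=q^{-1}(1-X)T_j+(1-q^{-1})X,\qquad \BB(s)=\BB_1(\mu q^{-s})\,\BB_2(q^{-2s})\,\BB_1(\mu^{-1}q^{-s}).
\]

\begin{lemma}\label{lemma:intert}\
\begin{enumerate}
\item On functions on flags we have that $\MM(s)=L_\pp(s,\pi_3)\zeta_\pp(2s)\BB(s)$, and $\BB(s)f^\circ=L_\pp(s+1,\pi_3)^{-1}\zeta_\pp(2s+1)^{-1}f^\circ$.
\item At a real place, $\MM(s)f^\circ=(2\pi)^{3/2}\,\dfrac{\Gamma(s)}{\Gamma(s+3/2)}\,f^\circ$.
\end{enumerate}
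\end{lemma}

\begin{proof}
Write $w=w_1w_2w_1$, where $w_1$ exchanges $x$ and $y$, and $w_2$ is the Fourier transform in $y$. Then $\MM(s)$ is a product of three operators of rank one.

(1) The operators attached to $w_1$ are those of $\operatorname{GL}_2$. The integral over $\OO_\pp$ gives $q^{-1}T_1$, and the elements of absolute value $q^k$ give $(1-q^{-1})X^k$, with $X=\mu^{\mp1}q^{-s}$. The sum is $\BB_1(X)/(1-X)$. For $w_2$, by \eqref{eqn:iwasawa} only even $k$ contribute, and we obtain $\BB_2(X)/(1-X)$ with $X=q^{-2s}$. Finally, $T_jf^\circ=qf^\circ$, so $\BB_j(X)f^\circ=(1-X/q)f^\circ$.

(2) The local component of $\sigma_3$ embeds in the principal series of $|\cdot|^{1/2}$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, the three operators act by
\[
 \frac{\Gamma_\R(s-\frac12)}{\Gamma_\R(s+\frac12)},\qquad
 \int_\R(1+iy)^{-\frac s2-\frac54}(1-iy)^{-\frac s2+\frac14}dy=\frac{2^{1-s}\pi\,\Gamma(s)}{\Gamma(\frac s2+\frac54)\Gamma(\frac s2-\frac14)},\qquad
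 \frac{\Gamma_\R(s+\frac12)}{\Gamma_\R(s+\frac32)}.
\]
The duplication formula gives their product.
\end{proof}

Let $G'=\SL_2\times\SL_2\subset\Sp_4$ be the subgroup acting on the variables $x$ and $y$ separately. It preserves two orthogonal symplectic planes, which we call the coordinate planes. We say that a flag has \emph{type $1$} if its line lies in a coordinate plane. It has \emph{type $2$} if this fails, but its plane is a sum of lines in the coordinate planes. Otherwise it has \emph{type $3$}. We denote by $(\alpha_1,\alpha_2,\alpha_3)$ the section with value $\alpha_j$ on the flags of type $j$. It is fixed by $G'(\OO_\pp)$. Let
\[
 \|(\alpha_1,\alpha_2,\alpha_3)\|=q^{-2}|\alpha_1|+q^{-1/2}|\alpha_2|+|\alpha_3|.
\]

\begin{lemma}\label{lemma:flags}
The operator $\BB(s)$ preserves these sections. For $\Re s=-1-\eps$ we have that $\|\BB(s)(1,0,0)\|\ll q^{3/2+4\eps}$.
\end{lemma}

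\begin{proof}
A plane which is a sum of lines in the coordinate planes carries two flags of type $1$ and $q-1$ flags of type $2$. A line outside the coordinate planes carries one flag of type $2$ and $q$ flags of type $3$. Hence
\begin{align*}
 T_1(\alpha_1,\alpha_2,\alpha_3)&=\big(\alpha_1+(q-1)\alpha_2,\ 2\alpha_1+(q-2)\alpha_2,\ q\alpha_3\big),\\
 T_2(\alpha_1,\alpha_2,\alpha_3)&=\big(q\alpha_1,\ q\alpha_3,\ \alpha_2+(q-1)\alpha_3\big).
\end{align*}
The middle entry of $\BB_1(X)$ is $1-2/q+X/q$, and the last diagonal entry of $\BB_2(X)$ is $1-1/q$. Thus, up to constant multiples of $q^\eps$ and $q^{2\eps}$ respectively, the entries of $\BB_1(\mu^{\pm1}q^{-s})$ and $\BB_2(q^{-2s})$ are bounded by those of
\[
 \begin{pmatrix}q&q&0\\1&1&0\\0&0&1\end{pmatrix},\qquad
 \begin{pmatrix}q&0&0\\0&q^2&q^2\\0&q&1\end{pmatrix}.
\]
Starting from $(1,0,0)$ we obtain in turn the bounds $(q,1,0)$, $(q^2,q^2,q)$ and $(q^3,q^2,q)$.
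\end{proof}

\begin{proposition}\label{prop:eis}
The series $E(s,f)$ continues meromorphically, and $E(s,f)=E(-s,\MM(s)f)$. For $\Re s\ge0$ it is holomorphic, except for at most a simple pole at $s=1/2$. For fixed $f$ there is $A>0$ such that
\[
 E(s,f)(g)\ll(|s|\,\|g\|)^A/\Re s\qquad(0<\Re s\le2,\ |\Im s|\ge1).
\]
\end{proposition}

\begin{proof}
We use the theory of cuspidal Eisenstein series on finite central covers \cite[Chapter IV]{mw}. It gives the continuation, the functional equation and the holomorphy on $\Re s=0$. It also shows that the poles are those of the constant term $f+\MM(s)f$. By Lemma~\ref{lemma:intert}, the poles in $\Re s>0$ are among those of
\[
 \frac{L^{S}(s,\pi_3)\,\zeta^{S}(2s)}{L^{S}(s+1,\pi_3)\,\zeta^{S}(2s+1)},
\]
for $S$ large enough. This proves the second assertion.

Let $\sigma=\Re s$. Up to a constant, the Maass--Selberg relation bounds the squared norm of the truncation $\Lambda^TE(s,f)$ by
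\[
 \frac{e^{2\sigma T}\|f\|_2^2-e^{-2\sigma T}\|\MM(s)f\|_2^2}{2\sigma}+\frac{\|f\|_2\|\MM(s)f\|_2}{|\Im s|}.
\]
Since this is non-negative for a fixed large $T$, the norm $\|\MM(s)f\|_2$ is bounded in our region. Hence $\|\Lambda^TE\|_2\ll e^{2T}/\sigma$. Near $g$ we have that $E=\Lambda^TE$ for some $T\ll1+\log\|g\|$. The Sobolev inequality, for an eigenfunction of the Casimir operators with eigenvalues $O(|s|^2)$, gives the bound.
\end{proof}

\section{Triple convolutions}\label{sec:3}

Our aim in this section is to continue the Dirichlet series
\[
 D(z)=\sum_{(\xi,\id a)\in\DD}\frac{a(\xi,\id a,v_1)\,a(\xi,\id a,v_2)\,a(\xi,\id a,v_3)}{N(\xi\id a^2)^z}.
\]
By Proposition~\ref{prop:known} and Lemma~\ref{lemma:conv}, it converges absolutely for $\Re z>7/4$. Throughout we let $z=s/2+5/4$, and all sections have component $f^\circ$ at the real places. Let
\[
 Z(s,f)=\int_{[\SL_2]^2}E(s,f)(g_1,g_2)\,\overline{\vartheta_1(g_1)\vartheta_2(g_2)}\,dg_1dg_2.
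\]

The group $G'$ has three orbits on the lines. Two of them consist of the lines in a coordinate plane. The third one is open, and it is represented by the element $\iota$ given by $(\iota\Phi)(x,y)=\Phi(x+y,y)$. Its stabilizer is
\[
 G'_0=\{(n(b_1)m(t),\,n(b_2)m(t))\}.
\]
Conjugation by $\iota$ takes such an element into $P$, with Levi component $(t,n(b_1+b_2)m(t))$.

The local Tamagawa measure on $\SL_2$ is $|t|^{-2}db\,d^\times t\,dc$ on the elements $n(b)m(t)\big(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\big)$, where $d^\times t=dt/|t|$. On $G'_0$ we use $db_1$, $db_2$ and $d^\times t$, rescaling $d^\times t$ at $\pp\notin S$ so that $\OO_\pp^\times$ has volume $1$. The orbit map at $\iota$ is smooth over $\Z$. Hence for $\pp\in S$, the invariant pairing between $I(s)$ and $I(-\bar s)$ is
\begin{equation}\label{eqn:pairing}
 \ip{f,f'}=\int_{N_P}\ip{f(wn),f'(wn)}dn=\int_{G'_0\backslash G'}\ip{f(\iota g),f'(\iota g)}dg.
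\end{equation}

For $\pp\in S$, let $\vartheta_{3,\pp}$ be the local component of $\vartheta_3$. Take a small open subgroup $U_\pp\subset G'(\OO_\pp)$, lifted to $G_2$ so that it fixes $\eta_0\otimes\eta_0$. Let $f_\pp$ be the section supported on $P\iota U_\pp$ with
\[
 f_\pp(\iota u)=\operatorname{vol}(G_0'\backslash G'_0U_\pp)^{-1}\,\vartheta_{3,\pp}\qquad(u\in U_\pp).
\]
It is smooth, because the orbit is open. Given a square-free ideal $\id m$ prime to $S$, let $f_{S,\id m}$ be the section with components $f_\pp$ at $\pp\in S$, $(1,0,0)$ at $\pp\mid\id m$, and $f^\circ$ elsewhere. Let
\[
 D_{S,\id m}(z)=\sum_{\id b_1,\id b_2}N(\id b_1\id b_2)^{1-2z}\sum_{(\xi,\id a)\in\DD}\frac{a(\xi,\id{ab}_1,v_1)\,a(\xi,\id{ab}_2,v_2)\,a(\xi,\id a,v_3)}{N(\xi\id a^2)^z},
\]
where $\id b_1,\id b_2$ run over the coprime integral ideals, prime to $S$, such that $\id m\mid\id b_1\id b_2$.

\begin{proposition}\label{prop:unfold}
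For $\Re s$ large we have that
\[
 Z(s,f_{S,\id m})=\frac{\prod_{\pp\in S}(1-q^{-1})}{2\,m_R^3\,d_F^{1/2}\,\zeta^S(2)^2}\;\Gamma_\infty(z)^d\,D_{S,\id m}(z),\qquad
 \Gamma_\infty(z)=\frac{\pi^2\,\Gamma(z-\frac12)^2\,\Gamma(z)}{(4\pi)^z\,\Gamma(2z-1)}.
\]
\end{proposition}

\begin{proof}
The stabilizer of a line in a coordinate plane contains a unipotent subgroup of one factor of $G'$, which acts trivially on the section. So the two closed orbits contribute $0$, by the cuspidality of $\vartheta_1$ and $\vartheta_2$. Unfolding the open orbit and integrating over $b_1,b_2$ gives, for every $f$,
\begin{equation}\label{eqn:unfold}
 Z(s,f)=\int_{G'_0(\A)\backslash G'(\A)}\int_{F^\times\backslash\A^\times}\sum_\xi\overline{\vartheta_1^\xi(m(t)g_1)\,\vartheta_2^\xi(m(t)g_2)}\;f(\iota g)^\xi(m(t))\,|t|^{s-2}d^\times t\,dg.
\end{equation}
The inner integral equals $1/2$ times a sum over $\xi$ modulo squares of integrals over $\A^\times$. The group $\widehat\OO^\times$ has volume $d_F^{-1/2}\prod_{\pp\in S}(1-q^{-1})$.

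At $\pp\in S$, the integral over $g$ is evaluation at $g=1$, with $\vartheta_{3,\pp}$ in place of $f(\iota)$.

At $\pp\notin S$, the double cosets $G'_0\backslash G'/G'(\OO_\pp)$ are represented by $g=(m(\varpi^{j_1}),m(\varpi^{j_2}))$ with $\min(j_1,j_2)=0$. Let $j=j_1+j_2$. The double coset has measure $q^{2j}\zeta_\pp(2)^{-2}$. If $f=(\alpha_1,\alpha_2,\alpha_3)$, the Iwasawa decomposition in $\operatorname{GL}_2$ gives that
\begin{equation}\label{eqn:values}
 f(\iota g)=\begin{cases}\alpha_2u_0+\alpha_3u_1,&j=0,\\ q^{-j(s+2)}\alpha_1(u_0+u_1),&j>0.\end{cases}
\end{equation}
Translation by $m(\varpi^{j_i})$ replaces $a(\xi,\id a,v_i)$ by $q^{-3j_i/2}a(\xi,\id a\pp^{j_i},v_i)$. The total power of $q^j$ is then $2-(s+2)-3/2=1-2z$.

At a real place, the measure on $\SL_2$ is $\pi\,dx\,dy/y^2$ on functions of the upper half-plane. The element $\iota\,(m(\sqrt{y_1}),m(\sqrt{y_2}))$ has Levi component $(t,m(\sqrt{y_1+y_2}))$, where $t^2=y_1y_2/(y_1+y_2)$. So the local integral is
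\[
 \pi^2\int_0^\infty\!\!\int_0^\infty(y_1y_2)^{z-3/2}(y_1+y_2)^{1-z}e^{-4\pi\xi(y_1+y_2)}dy_1dy_2=\Gamma_\infty(z)\,\xi^{-z}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:bound}
Fix arbitrary local sections at the primes in $S$. Let $f$ have these components at $S$, components $f'_\pp$ of the form $(\alpha_1,\alpha_2,\alpha_3)$ at $\pp\mid\id m$, and $f^\circ$ elsewhere. Then for $\Re s=1+\eps$,
\[
 Z(s,f)\ll|\Gamma_\infty(z)|^d\,N(\id m)^\eps\prod_{\pp\mid\id m}\|f'_\pp\|,
\]
uniformly in $\id m$, in the $f'_\pp$ and in $\Im s$.
\end{lemma}

\begin{proof}
In \eqref{eqn:unfold} we now use the Iwasawa decomposition at the primes in $S$ as well. This bounds $Z(s,f)/\Gamma_\infty(z)^d$ by finitely many sums of the form
\[
 \sum_{(\id b_1,\id b_2)=1}\ \sum_{(\xi,\id a)}\frac{|c(\xi,tb_1,\vartheta_1')\,c(\xi,tb_2,\vartheta_2')\,c(\xi,t,\vartheta'_3)|}{N(\xi\id a^2\id b_1^2\id b_2^2)^{(1+\Re s)/2}}.
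\]
Here $t,b_1,b_2$ are ideles with ideals $\id a,\id b_1,\id b_2$, and the components at $S$ of the $\vartheta'_i$ lie in a fixed finite set. The other components are spherical, except those of $\vartheta'_3$ at $\pp\mid\id m$. These are given by \eqref{eqn:values} without its power of $q$.

Fix $\pp\mid\id m$, and sum first over the powers of $\pp$ in $\id a,\id b_1,\id b_2$. Consider the term in which $\pp\nmid\id b_1\id b_2$ and $\ord_\pp(\xi\id a^2)\in\{0,1\}$. By Lemma~\ref{lemma:whit}, it is $O(|\alpha_3|+q^{-1/2}|\alpha_2|)$ times the same term with $f^\circ$ in place of $f'_\pp$. The remaining terms add up to $O(q^{-2}\max_j|\alpha_j|)$ times that quantity. So each $\pp\mid\id m$ contributes a factor $O(\|f'_\pp\|)$. What is left is bounded independently of $\id m$, by Proposition~\ref{prop:known} and Lemma~\ref{lemma:conv}. The absolute convergence also shows that \eqref{eqn:unfold} remains valid for $\Re s>1$.
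\end{proof}

\begin{proposition}\label{prop:convexity}
The function $(z-3/2)D_{S,\id m}(z)$ is holomorphic for $\Re s>0$. There is $A>0$, independent of $\id m$, such that for $1/4\le\Re s\le1+\eps$,
\[
 (z-3/2)\,D_{S,\id m}(z)\ll(1+|s|)^A\,N(\id m)^{-\frac14-\frac74\Re s+O(\eps)}.
\]
\end{proposition}

\begin{proof}
For $\pp\in S$, the section $\MM(s)f_\pp$ is a rational function of $q^{-s}$ with values in a fixed finite-dimensional space. It has no poles in $\Re s>0$. Let $p(s)$ be the product of $s(s+1)(s^2-1/4)$ and of the denominators of these functions, and let
\[
 Y(s)=p(s)\,(s+1)^{d-1}\,L^{S\id m}(s+1,\pi_3)\,\zeta^{S\id m}(2s+1)\,\Gamma_\infty(z)^{-d}\,Z(s,f_{S,\id m}).
\]
By the functional equation and Lemma~\ref{lemma:intert}, we also have that
\begin{equation}\label{eqn:fe}
 Y(s)=p(s)\,(s+1)^{d-1}\,L^{S}(s,\pi_3)\,\zeta^{S}(2s)\left(\frac{(2\pi)^{3/2}\,\Gamma(s)}{\Gamma(s+3/2)\,\Gamma_\infty(z)}\right)^{d}Z(-s,f'),
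\end{equation}
where $f'$ has components $\MM(s)f_\pp$ at $\pp\in S$, and $\BB(s)(1,0,0)$ at $\pp\mid\id m$.

In the strip $|\Re s|\le1+\eps$, the function $\Gamma_\infty(z)$ has neither zeros nor poles. We apply Proposition~\ref{prop:eis} to the first expression when $\Re s\ge0$, and to \eqref{eqn:fe} when $\Re s<0$. It shows that $Y$ is holomorphic in the strip. It also shows that for fixed $\id m$ and large $|\Im s|$ we have $Y(s)\ll e^{O(|s|)}/|\Re s|$. Since $\log|Y|$ is subharmonic, averaging over discs removes the factor $1/|\Re s|$. So $Y$ has finite order.

By Lemma~\ref{lemma:bound}, on the line $\Re s=1+\eps$ we have that $Y(s)\ll(1+|s|)^AN(\id m)^{-2+\eps}$. On the line $\Re s=-1-\eps$, we combine \eqref{eqn:fe} with Lemmas~\ref{lemma:flags} and~\ref{lemma:bound}. The exponential decay of the two factors $\Gamma_\infty$ cancels, and we obtain $Y(s)\ll(1+|s|)^AN(\id m)^{3/2+O(\eps)}$. The Phragm\'en--Lindel\"of principle gives the asserted bound for $Y$. To conclude, we use Proposition~\ref{prop:unfold}, noting that $p(s)/(s-1/2)$ and the Euler products in the definition of $Y$ are bounded below for $\Re s\ge1/4$.
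\end{proof}

\begin{theorem}\label{thm:cont}
The function $(z-3/2)D(z)$ extends holomorphically to $\Re z>41/28$, with polynomial growth in closed vertical strips. Furthermore,
\[
 \Res_{z=3/2}D(z)=\lim_{S}\ \Res_{z=3/2}D_{S,\OO}(z),
\]
as $S$ increases to the set of all primes.
\end{theorem}

\begin{proof}
Fix $S$. By inclusion and exclusion, $D(z)=\sum_{\id m}(-1)^{\nu(\id m)}D_{S,\id m}(z)$ for $\Re z>7/4$, where $\nu(\id m)$ is the number of prime factors of $\id m$. The exponent $-\frac14-\frac74\Re s$ is less than $-1$ exactly when $\Re s>3/7$, that is, when $\Re z>41/28$. So Proposition~\ref{prop:convexity} gives the first assertion. For $S'\supseteq S$, the sum over the $\id m$ supported in $S'\setminus S$ equals $D_{S',\OO}(z)$. This gives the second one.
\end{proof}

\section{Intersections of orders}\label{sec:4}

The main term is suggested by the following observation. A product of three coefficients counts triples of vectors with $Q(x_1)=Q(x_2)=Q(x_3)$. This variety contains the linear spaces $x_1=\gamma_1x_3$, $x_2=\gamma_2x_3$, with $\gamma_1,\gamma_2\in H(F)$, and counting points on them leads to the sum in Proposition~\ref{prop:local} below. In the next section we prove that this sum does give the residue.

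Let
\[
 \tau(h_1,h_2,h_3)=\int_{[H]}\varphi_1(hh_1)\,\varphi_2(hh_2)\,\varphi_3(hh_3)\,dh.
\]
Given a prime $\pp$, let $\Lambda_\pp=\lambda_\pp(v_1)+\lambda_\pp(v_2)+\lambda_\pp(v_3)$, and let
\begin{equation}\label{eqn:ep}
 e_\pp=\begin{cases}
 (1-q^{-2})(1-q^{-3})-\Lambda_\pp\,q^{-2}(1-q^{-1})^2,&\pp\nmid\id c,\\
 4(1-q^{-1})^3,&\pp\mid\id c,\ B\text{ ramified at }\pp,\\
 4(1-q^{-1})(1-2q^{-1}-q^{-2}),&\pp\mid\id c,\ B\text{ split at }\pp.
 \end{cases}
\end{equation}
If $\pp\nmid\id c$, the bound $\Lambda_\pp\le3(q+1)$ gives that $e_\pp\ge(1+q^{-1})(1-q^{-1})^4>0$. Moreover, $e_\pp=1+O(q^{-3/2})$. So $\prod_\pp e_\pp$ converges absolutely to a non-zero number, which is positive if $\id c$ is odd.

\begin{lemma}\label{lemma:index}
Suppose that $B$ splits at $\pp$. Consider three vertices of the tree of maximal orders of $B_\pp$, whose convex hull has $\ell$ edges. Then the intersection of the three corresponding lattices in $V_\pp$ has index $q^\ell$ in each of them.
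\end{lemma}

\begin{proof}
The convex hull is the union of three paths, of lengths $\ell_1,\ell_2,\ell_3\ge0$, leaving a central vertex in distinct directions. After conjugating, we can assume that the central order is $M_2(\OO_\pp)$, and that the paths point to the ends $0,\infty,1$. The intersection of the three orders consists of the $\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in M_2(\OO_\pp)$ with $b\in\pp^{\ell_1}$, $c\in\pp^{\ell_2}$ and $a+b-c-d\in\pp^{\ell_3}$. So it has index $q^\ell$. Two integral elements which differ by a scalar differ by an element of $\OO_\pp$. Hence passing to $V_\pp$ preserves intersections and indices.
\end{proof}

\begin{proposition}\label{prop:local}
We have that
\[
 \sum_{h_1,h_2\in H_S/K_S}\frac{\tau(h_1,h_2,1)}{[\widehat L:\widehat L\cap h_1\widehat L\cap h_2\widehat L]}=\tau(1,1,1)\prod_{\pp\in S}\Big(e_\pp\prod_{i=1}^3L_\pp(1/2,\pi_i)\Big),
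\]
and the sum converges absolutely.
\end{proposition}

\begin{proof}
We sum over one prime at a time, keeping the other components fixed. If $B$ ramifies at $\pp$ there are four equal terms, and $L_\pp(1/2,\pi_i)=(1-q^{-1})^{-1}$.

Suppose that $\pp\nmid\id c$. Then $\tau$ is an $H_\pp$-invariant function of three vertices, and it is an eigenfunction of the adjacency operator in each of them. Since $H_\pp$ is unimodular, instead of fixing the third vertex we can fix the central vertex $o$. Let $\tau_0=\tau(o,o,o)$ and $r=q^{-1}$.

Let $\phi$ be a function on the vertices with eigenvalue $\lambda$, and let $y$ be a neighbor of $o$. Let $\Sigma_k$ be the sum of $\phi$ over the vertices at distance $k$ from $o$ in the direction of $y$. Then $\Sigma_1=\phi(y)$, $\Sigma_2=\lambda\phi(y)-\phi(o)$, and $\Sigma_{k+1}=\lambda\Sigma_k-q\Sigma_{k-1}$ for $k\ge2$. Hence
\[
 (1-\lambda r+r)\sum_{k\ge1}r^k\Sigma_k=r\phi(y)-r^2\phi(o).
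\]
Denote by $l_y(\phi)$ the right hand side. We have that
\[
 (1-\lambda r+r)\phi(o)+\sum_yl_y(\phi)=(1-r^2)\phi(o),
\]
and $1-\lambda_\pp(v_i)r+r=L_\pp(1/2,\pi_i)^{-1}$. The paths of positive length must leave $o$ in distinct directions. By Lemma~\ref{lemma:index}, and by inclusion and exclusion, the local sum divided by $\prod_iL_\pp(1/2,\pi_i)$ equals
\[
 (1-r^2)^3\tau_0-(1-r^2)\sum_y\big(\tau(o,l_y,l_y)+\tau(l_y,o,l_y)+\tau(l_y,l_y,o)\big)+2\sum_y\tau(l_y,l_y,l_y).
\]
Here an argument $l_y$ means that this functional is applied in that variable. Some element of $H_\pp$ exchanges $o$ and $y$. Therefore $\tau(y,y,y)=\tau_0$, and
\[
 \sum_y\tau(o,y,y)=\sum_y\tau(y,o,o)=\lambda_\pp(v_1)\tau_0,
\]
with similar equalities for the other variables. So the expression above equals $\tau_0$ times
\[
 (1-r^2)^3-(1-r^2)\big(\Lambda_\pp(r^2-2r^3)+3r^3(1+r)\big)+2\big((1+r)(r^2-r^5)-\Lambda_\pp(r^4-r^5)\big),
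\]
which simplifies to $e_\pp$.

Now suppose that $\pp\mid\id c$ and that $B$ splits at $\pp$. Then $H_\pp/K_\pp$ is the set of oriented edges. The terms do not depend on the orientations, which gives a factor $4$. In each variable, the sum of $\tau$ over the edges at a vertex is $0$. By Lemma~\ref{lemma:index}, three edges whose convex hull has $\ell$ edges have weight $r^{\ell-1}$. Let $\tau_0$ be the value of $\tau$ on three equal edges. Summing over the edges at distance $k\ge1$ on one side of a given edge, with weight $r^k$, multiplies the value at that edge by
\[
 \beta=\sum_{k\ge1}(-r)^k=-1/(q+1).
\]
For the triples lying on a path we fix the middle edge, and they contribute $(1+6\beta+6\beta^2)\tau_0$. For the other triples we fix the central vertex. The sum of $\tau$ over the triples of distinct edges at a vertex is $2(q+1)\tau_0$. The stabilizer of an edge has $2/(q+1)$ times the volume of that of a vertex. So these triples contribute $4r^2(1+\beta)^3\tau_0$. The total is
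\[
 4\big(1+6\beta+6\beta^2+4r^2(1+\beta)^3\big)\tau_0=e_\pp(1+r)^{-3}\tau_0,
\]
and in this case $L_\pp(1/2,\pi_i)=(1+r)^{-1}$.

It remains to prove the absolute convergence. The group $H_\pp$ is transitive on the triples with a given shape and given lengths $\ell_1,\ell_2,\ell_3$, so the corresponding terms are all equal. Since $|\lambda_\pp(v_i)|\le2\sqrt q$, the recursions above bound their sum by $O\big(\prod_i(\ell_i+1)q^{-\ell_i/2}\big)$. This applies at all $\pp\in S$ simultaneously, because $\tau$ is bounded.
\end{proof}

\section{Computing third moments}\label{sec:5}

We now compute the residue of $Z(s,f_{S,\OO})$. In this section the Schwartz functions $\Phi$ on $V(\A)^2$ equal $\eta_0\otimes\eta_0$ outside $S$, and are even at every place. Let
\[
 \Theta(\Phi)(g)=\int_{[H]}\varphi_3(h)\sum_{X\in V^2}(g\Phi)(h^{-1}X)\,dh.
\]

\begin{lemma}\label{lemma:theta}
The form $\Theta(\Phi)$ depends only on $f_\Phi$. If $\Res_{s=1/2}\MM(s)f=f_\Phi$, then $\Res_{s=1/2}E(s,f)=\Theta(\Phi)$.
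\end{lemma}

\begin{proof}
Since $V$ is anisotropic, only the terms with $x=0$ contribute to the constant term of $\Theta(\Phi)$ along $P$, which is therefore $f_\Phi$. Only $X=0$ contributes along the Siegel parabolic, and this gives $0$ because $\varphi_3$ has integral $0$. The residue of $E(s,f)$ has the same constant terms, and it is orthogonal to the cusp forms. So for both assertions it suffices to show that $\Theta(\Phi)$ is orthogonal to the cusp forms.

By Proposition~\ref{prop:known}, the integral of $\theta(g',h;\eta_0)$ against $\overline{\vartheta_3(g')}$ is a multiple of $\varphi_3(h)$. It is non-zero, since its pairing with $\varphi_3$ is the squared norm of $\vartheta_3$. Hence $\Theta(\Phi)(g)$ is a multiple of $\int_{[\SL_2]}\mathcal I(g,g')\overline{\vartheta_3(g')}\,dg'$, where $\mathcal I$ is the integral over $[H]$ of the theta kernel on $G_3$ attached to $\Phi\otimes\eta_0$. By evenness, $\mathcal I$ is also the integral over the full orthogonal group. The Siegel--Weil formula \cite{ichino, gqt} asserts that this integral is a Laurent coefficient of a Siegel Eisenstein series on $G_3$.

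The restriction of such a series to $G_2\times\{g'\}$ is orthogonal to the cusp forms. Indeed, every Lagrangian of the six-dimensional symplectic space meets the four-dimensional one in a non-zero isotropic subspace. So upon unfolding, each stabilizer contains the unipotent radical of a proper parabolic of $\Sp_4$, and this radical acts trivially on the section.
\end{proof}

For $\pp\in S$ and $k\ge0$, let $\delta_k$ be the characteristic function of $\varpi^kL_\pp$ divided by its volume, and let
\[
 \Psi_k(x,y)=\delta_k(x-y)\,\eta_{0,\pp}(y).
\]
We denote by $\bar\Psi_k$ the average of $\Psi_k$ under $U_\pp$.

\begin{lemma}\label{lemma:limit}
The sections $f_{\bar\Psi_k}$ lie in a finite-dimensional space, and they converge to $\MM(1/2)f_\pp$.
\end{lemma}

\begin{proof}
Let $\Phi_k=\iota\Psi_k=\delta_k\otimes\eta_{0,\pp}$. All the $\Phi_k$ are fixed by one compact open subgroup $P_0$ of $P$. Since the orbit of $\iota$ is open, the map $(u,p)\mapsto u\iota^{-1}p$ is a submersion from $U_\pp\times P_0$ to $G_2$. So the image of Haar measure under this map is left invariant under an open subgroup. This subgroup fixes every $f_{\bar\Psi_k}$, and the first assertion follows by admissibility.

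We claim that for every $f'\in I(1/2)$,
\begin{equation}\label{eqn:langlands}
 \lim_k\ip{f_{\Phi_k},f'}=\ip{\vartheta_{3,\pp},\MM(1/2)f'(1)}.
\end{equation}
This is a case of Langlands' lemma on the asymptotics of matrix coefficients, which we verify directly. Let $t=(\varpi^{-k},1)$, so that $\Phi_k=q^{3k/2}\,t\Phi_0$. Then $f_{\Phi_k}(wn)=f_{\Phi_0}(wn')$, where $n'=t^{-1}nt$. As $k$ grows $n'$ tends to $1$, and $f_{\Phi_0}(w)=\vartheta_{3,\pp}$. So we only need to dominate the first integral in \eqref{eqn:pairing}.

If $n$ has exponential coordinates $(a,b,c)$, with $c$ the central one, let
\[
 \|n\|=\max(1,|a|,|b|,|c|),\qquad \kappa(n)=\max(\|n\|,|a|^2,|b|^2)/\|n\|\ \le\|n\|.
\]
The Levi component $(t',g')$ of $wn$ satisfies $|t'|\asymp\|n\|^{-1}$ and $\|g'\|\asymp\kappa(n)$, as is seen from the entries and the $2\times2$ minors of $n$. The matrix coefficients of $\sigma_{3,\pp}$ are $O(\|g'\|^{-1+\eps})$. Hence
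\[
 \ip{f_{\Phi_0}(wn'),f'(wn)}\ll\|n'\|^{-3/2}\|n\|^{-5/2}\big(\kappa(n')/\kappa(n)\big)^{1-\eps}\le\|n\|^{-5/2}\kappa(n)^{-1+\eps}.
\]
The set where $\|n\|=q^i$ and $\max(1,|a|,|b|)=q^j$ has volume $O(q^{i+2j})$, so it contributes $O(q^{-i/2+\eps i})$. The sum over $0\le j\le i$ converges, and this proves \eqref{eqn:langlands}.

Apply \eqref{eqn:langlands} to the translate by $\iota$ of the $U_\pp$-average of $f'$. Using the second expression in \eqref{eqn:pairing}, we see that $\ip{f_{\bar\Psi_k},f'}$ tends to $\ip{f_\pp,\MM(1/2)f'}$. The operator $\MM(1/2)$ is self-adjoint, because sections are left invariant under $w^2=(-1,1)$. So the limit is $\ip{\MM(1/2)f_\pp,f'}$, as required.
\end{proof}

For a smooth, compactly supported function $W$ on $(0,\infty)$, let $\widehat W(z)=\int_0^\infty W(x)x^{z-1}dx$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $F$ be a totally real field, and let $R$ be an Eichler order of square-free discriminant $\id c$ in a totally definite quaternion algebra over $F$. Let $v_1,v_2,v_3$ be newforms for $R$ with $\theta(v_i)\ne0$. Then
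\[
 \sum_{(\xi,\id a)\in\DD}a(\xi,\id a,v_1)\,a(\xi,\id a,v_2)\,a(\xi,\id a,v_3)\,W\Big(\frac{N(\xi\id a^2)}{X}\Big)=C\,\widehat W(3/2)\,X^{3/2}+O\big(X^{41/28+\eps}\big),
\]
where, with $e_\pp$ as in \eqref{eqn:ep},
\[
 C=\frac{\pi^d\,h_F^2\,\rho_F}{2\,d_F\,N(\id c)}\;\ip{v_1,v_2,v_3}\,\prod_{i=1}^3L(1/2,\pi_i)\,\prod_\pp e_\pp.
\]
Furthermore, $C\neq0$ if and only if $L(1/2,\pi_1\times\pi_2\times\pi_3)\ne0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cont} and Mellin inversion, the formula holds with $C$ equal to the residue of $D(z)$ at $3/2$. We compute this residue.

Let $\Psi_k$ now denote the global function with components $\Psi_k$ at every $\pp\in S$. By Lemmas~\ref{lemma:intert}, \ref{lemma:theta} and~\ref{lemma:limit}, and because each $U_\pp$ fixes $\vartheta_1\otimes\vartheta_2$,
\begin{equation}\label{eqn:res}
 \Res_{s=1/2}Z(s,f_{S,\OO})=\frac{\rho_F}{2}\prod_{\pp\in S}(1-q^{-1})\,\frac{(2^{3/2}\pi^2)^d\,L^S(1/2,\pi_3)}{L^S(3/2,\pi_3)\,\zeta^S(2)}\ \lim_k\int_{[\SL_2]^2}\Theta(\Psi_k)\,\overline{\vartheta_1\otimes\vartheta_2}.
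\end{equation}
The function $\Psi_k$ is a finite sum of products of a function of $x$ and a function of $y$. Applying Proposition~\ref{prop:known} in each variable, the last integral equals
\[
 \frac{h_F^2}{m_R^2}\,\frac{L^S(1/2,\pi_1)L^S(1/2,\pi_2)}{\zeta^S(2)^2}\sum_{h_1,h_2\in H_S/K_S}\ip{\Psi_k,h_1\eta_0\otimes h_2\eta_0}\,\tau(h_1,h_2,1).
\]
Each real place contributes $1/8$ to the inner product. A prime $\pp\in S$ contributes
\[
 \frac{\operatorname{vol}(h_1L_\pp)\,\operatorname{vol}(L_\pp\cap h_2L_\pp)}{\operatorname{vol}\big(h_1L_\pp+(L_\pp\cap h_2L_\pp)+\varpi^kL_\pp\big)},
\]
which increases with $k$ to $\operatorname{vol}(L_\pp\cap h_1L_\pp\cap h_2L_\pp)$. The lattice $L$ has determinant $4\id c^2$ with respect to $\frac12(x,y)$, so that $\operatorname{vol}(\widehat L)=2^{-5d/2}d_F^{-3/2}N(\id c)^{-1}$. By Proposition~\ref{prop:local} and dominated convergence, the sum tends to
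\[
 \frac{2^{-11d/2}}{d_F^{3/2}N(\id c)}\,\frac{\ip{v_1,v_2,v_3}}{m_R}\prod_{\pp\in S}\Big(e_\pp\prod_iL_\pp(1/2,\pi_i)\Big).
\]
We compare \eqref{eqn:res} with Proposition~\ref{prop:unfold}, using that $\Gamma_\infty(3/2)=\pi/16$ and $dz=ds/2$. This gives
\[
 \Res_{z=3/2}D_{S,\OO}(z)=\frac{\pi^d\,h_F^2\,\rho_F}{2\,d_F\,N(\id c)}\;\ip{v_1,v_2,v_3}\,\prod_iL(1/2,\pi_i)\ \frac{\prod_{\pp\in S}e_\pp}{L^S(3/2,\pi_3)\,\zeta^S(2)}.
\]
The denominator of the last fraction tends to $1$ as $S$ increases. So Theorem~\ref{thm:cont} gives the value of $C$.

By Proposition~\ref{prop:known}, the assumption $\theta(v_i)\ne0$ implies that $L(1/2,\pi_i)\ne0$. Hence $C\ne0$ if and only if $\ip{v_1,v_2,v_3}\ne0$. At every place there is a non-zero $H$-invariant trilinear form on the local components of the $\pi_i$. It is unique up to scalars, and it does not vanish on the new vectors. This is clear where $B$ ramifies, since the representations are trivial there. For $\pp\nmid\id c$ it is proved in \cite{prasad}. For the remaining primes, where the product of the three eigenvalues is $-1$, it is proved in \cite{prasad, gp}. When these local forms exist, the theorem of Harris and Kudla \cite{hk} asserts that the global trilinear period is non-zero if and only if $L(1/2,\pi_1\times\pi_2\times\pi_3)\neq0$.
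\end{proof}

\begin{corollary}\label{cor:signs}
Let $v$ be a newform with $\theta(v)\ne0$, and suppose that $\id c$ is odd. Let $W\ge0$ be non-zero. Let $M^+(X)$ and $M^-(X)$ be the sums of $|a(\xi,\id a,v)|^3\,W(N(\xi\id a^2)/X)$ over the positive and the negative coefficients respectively. Then:
\begin{enumerate}
\item $M^+(X)/M^-(X)=1+O(X^{-1/4})$.
\item If $L(1/2,\Sym^3\pi_v)\ne0$, then for every large $X$ the difference $M^+(X)-M^-(X)$ has exact order $X^{3/2}$, and has the sign of $\ip{v,v,v}$.
\item If $L(1/2,\Sym^3\pi_v)=0$, this difference is $O(X^{41/28+\eps})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Rankin--Selberg method the second moment has order $X^{3/2}$, and the sums have $O(X)$ terms. So H\"older's inequality gives that $M^+(X)+M^-(X)\gg X^{7/4}$, and (1) follows from the theorem. For (2) and (3) we use the factorization
\[
 L(s,\pi_v\times\pi_v\times\pi_v)=L(s,\Sym^3\pi_v)\,L(s,\pi_v)^2,
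\]
together with the positivity of $\prod_\pp e_\pp$ and the inequality $L(1/2,\pi_v)\ge0$ of \cite{guo}.
\end{proof}

\section{An example}\label{sec:6}

Let $F=\Q(\sqrt5)$ and $\omega=\frac{1+\sqrt5}2$, and let $\id c=(5+2\omega)$, a prime of norm $31$. Let $B$ be the totally definite algebra which is split at every finite prime. According to \cite[Section 6]{sirolli}, an Eichler order of discriminant $\id c$ has two ideal classes $[I]$ and $[J]$. Their difference $v=[I]-[J]$ is a newform with $\theta(v)\ne0$, and it corresponds to the elliptic curve
\[
 E:\quad y^2+xy+\omega y=x^3-(1+\omega)x^2.
\]

Eichler's mass formula gives that $w_I^{-1}+w_J^{-1}=32/60$. Both $w_I$ and $w_J$ are orders of subgroups of $A_5$, which is the unit group of a maximal order modulo scalars. So we can label the classes in such a way that $w_I=5$ and $w_J=3$. Then
\[
 \ip{v,v,v}=5^2-3^2=16.
\]
Since $\rho_F=2\log\omega/\sqrt5$, the constant in Theorem~\ref{thm:main} is
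\[
 C=\frac{16\,\pi^2\log\omega}{155\sqrt5}\,L(E,1)^3\,\prod_\pp e_\pp\ >0.
\]
Thus the third moment of the coefficients of $\theta(v)$, with any non-zero weight $W\ge0$, is positive for all large $X$, and $L(1/2,\Sym^3\pi_v)\ne0$.

The same computation applies to every order of odd square-free discriminant with two ideal classes whose difference $v$ is a newform with $\theta(v)\ne0$, since then $\ip{v,v,v}=w_I^2-w_J^2$. When the two unit indices differ, the third moment favors the class with the larger one.

\begin{thebibliography}{DGH03}

\bibitem[BK08]{bk}
J.~H. Bruinier and W.~Kohnen.
\newblock Sign changes of coefficients of half integral weight modular forms.
\newblock In {\em Modular forms on Schiermonnikoog}, pages 57--65. Cambridge Univ. Press, 2008.

\bibitem[Bla06]{blasius}
D.~Blasius.
\newblock Hilbert modular forms and the Ramanujan conjecture.
\newblock In {\em Noncommutative geometry and number theory}, pages 35--56. Vieweg, 2006.

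\bibitem[BM07]{mao}
E.~M. Baruch and Z.~Mao.
\newblock Central value of automorphic $L$-functions.
\newblock {\em Geom. Funct. Anal.}, 17:333--384, 2007.

\bibitem[DGH03]{dgh}
A.~Diaconu, D.~Goldfeld and J.~Hoffstein.
\newblock Multiple Dirichlet series and moments of zeta and $L$-functions.
\newblock {\em Compositio Math.}, 139:297--360, 2003.

\bibitem[DW21]{dw}
A.~Diaconu and I.~Whitehead.
\newblock On the third moment of $L(\frac12,\chi_d)$ II: the number field case.
\newblock {\em J. Eur. Math. Soc.}, 23:2051--2070, 2021.

\bibitem[Gar84]{garrett-pb}
P.~B. Garrett.
\newblock Pullbacks of Eisenstein series; applications.
\newblock In {\em Automorphic forms of several variables}, Progr. Math. 46, pages 114--137. Birkh\"auser, 1984.

\bibitem[Gar87]{garrett}
P.~B. Garrett.
\newblock Decomposition of Eisenstein series: Rankin triple products.
\newblock {\em Ann. of Math.}, 125:209--235, 1987.

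\bibitem[GK92]{gk}
B.~H. Gross and S.~S. Kudla.
\newblock Heights and the central critical values of triple product $L$-functions.
\newblock {\em Compositio Math.}, 81:143--209, 1992.

\bibitem[GL13]{large}
L.~Goldmakher and B.~Louvel.
\newblock A quadratic large sieve inequality over number fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 154:193--212, 2013.

\bibitem[GL19]{gl}
J.~R. Getz and B.~Liu.
\newblock A summation formula for triples of quadratic spaces.
\newblock {\em Adv. Math.}, 347:150--191, 2019.

\bibitem[GP91]{gp}
B.~H. Gross and D.~Prasad.
\newblock Test vectors for linear forms.
\newblock {\em Math. Ann.}, 291:343--355, 1991.

\bibitem[GQT14]{gqt}
W.~T. Gan, Y.~Qiu and S.~Takeda.
\newblock The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula.
\newblock {\em Invent. Math.}, 198:739--831, 2014.

\bibitem[Gro87]{gross}
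B.~H. Gross.
\newblock Heights and the special values of $L$-series.
\newblock In {\em Number theory (Montreal, 1985)}, CMS Conf. Proc. 7, pages 115--187. Amer. Math. Soc., 1987.

\bibitem[GS12]{gs}
W.~T. Gan and G.~Savin.
\newblock Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence.
\newblock {\em Compos. Math.}, 148:1655--1694, 2012.

\bibitem[Guo96]{guo}
J.~Guo.
\newblock On the positivity of the central critical values of automorphic $L$-functions for $\operatorname{GL}(2)$.
\newblock {\em Duke Math. J.}, 83:157--190, 1996.

\bibitem[HK04]{hk}
M.~Harris and S.~S. Kudla.
\newblock On a conjecture of Jacquet.
\newblock In {\em Contributions to automorphic forms, geometry, and number theory}, pages 355--371. Johns Hopkins Univ. Press, 2004.

\bibitem[Ich01]{ichino}
A.~Ichino.
\newblock On the regularized Siegel--Weil formula.
\newblock {\em J. Reine Angew. Math.}, 539:201--234, 2001.

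\bibitem[Li24]{li}
X.~Li.
\newblock Moments of quadratic twists of modular $L$-functions.
\newblock {\em Invent. Math.}, 237:697--733, 2024.

\bibitem[LR21]{lr}
S.~Lester and M.~Radziwi{\l}{\l}.
\newblock Signs of Fourier coefficients of half-integral weight modular forms.
\newblock {\em Math. Ann.}, 379:1553--1604, 2021.

\bibitem[MW95]{mw}
C.~M{\oe}glin and J.-L. Waldspurger.
\newblock {\em Spectral decomposition and Eisenstein series}.
\newblock Cambridge Univ. Press, 1995.

\bibitem[Pra90]{prasad}
D.~Prasad.
\newblock Trilinear forms for representations of $\operatorname{GL}(2)$ and local $\epsilon$-factors.
\newblock {\em Compositio Math.}, 75:1--46, 1990.

\bibitem[Qiu19]{qiu}
Y.~Qiu.
\newblock The Whittaker period formula on metaplectic $\SL_2$.
\newblock {\em Trans. Amer. Math. Soc.}, 371:1083--1117, 2019.

\bibitem[Sir14]{sirolli}
N.~Sirolli.
\newblock Preimages for the Shimura map on Hilbert modular forms.
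\newblock {\em J. Number Theory}, 145:79--98, 2014.

\bibitem[ST18]{st}
N.~Sirolli and G.~Tornar\'ia.
\newblock An explicit Waldspurger formula for Hilbert modular forms II.
\newblock arXiv:1812.11635.

\bibitem[Wal91]{waldspurger}
J.-L. Waldspurger.
\newblock Correspondances de Shimura et quaternions.
\newblock {\em Forum Math.}, 3:219--307, 1991.

\bibitem[Zha05]{zhang}
Q.~Zhang.
\newblock On the cubic moment of quadratic Dirichlet $L$-functions.
\newblock {\em Math. Res. Lett.}, 12:413--424, 2005.

\end{thebibliography}
\end{document}
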